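\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Uniform boundedness of torsion on abelian threefolds of Picard type over $\Z_\ell$-extensions}
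\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a uniform bound for torsion in a two-dimensional family of abelian threefolds over fields of infinite degree. Let $F=\Q(\sqrt{-7})$, let $\ell>7$ be a prime which splits in $F$, and let $L$ be any $\Z_\ell$-extension of $F$. Consider principally polarized abelian threefolds over $L$ with multiplication by $\OO_F$ of signature $(2,1)$ which are not geometrically isogenous to a product of elliptic curves. Under an index four condition on the $\sqrt{-7}$-torsion, we bound their prime-to-$\ell$ torsion by an effective constant depending only on $\ell$. The threefolds may be defined over arbitrarily high layers of the tower, and no assumption is made on their reduction. We also treat the fields $\Q(\sqrt{-D})$ for all primes $D\equiv7\pmod 8$.
\end{abstract}

\tableofcontents

\section{Introduction}

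Let $L$ be an algebraic extension of $\Q$ of infinite degree. There are two natural questions about torsion over $L$. One may fix an abelian variety over a number field and ask how its torsion grows in $L$. One may also let the variety range over those defined over $L$ itself and ask for a common bound. In the second question the degree of the field of definition is unbounded, so even the strong torsion conjecture gives no answer.

Much is known about the first question. Chou--Daniels--Krijan--Najman \cite{CDKN21} show that an elliptic curve over $\Q$ acquires no new torsion in the cyclotomic $\Z_\ell$-extension for $\ell\ge5$. Ozeki and Yoshida \cite{OzYo26} extend this to any dimension, for $\ell$ large in terms of the dimension. Uniform bounds over number fields are due to Mazur \cite{Maz77,Maz78} and Merel \cite{Mer96} for elliptic curves. In higher dimension, Clark--Xarles \cite{ClXa08} treat varieties with anisotropic reduction, and Cadoret--Tamagawa \cite{CaTa12} treat $p$-primary torsion, for fixed $p$, in families over a curve. The work closest to ours is that of Dimitrov and Ramakrishnan \cite{DiRa15,DiRa}. They use Albanese varieties of Picard modular surfaces to obtain uniform results for abelian threefolds over a number field, one prime at a time.

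\medskip

We study the second question for these threefolds. Throughout, $D\equiv7\pmod8$ is a prime and $F=\Q(\sqrt{-D})\subset\C$. We write $\OO$ for its ring of integers, $\dd=(\sqrt{-D})$, $H$ for its Hilbert class field, and $h=[H:F]$. A \emph{threefold of Picard type} over a field $K\supset H$ is a principally polarized abelian threefold $A/K$ with an action of $\OO$ of signature $(2,1)$, on which the Rosati involution is complex conjugation. The group $G_K$ acts on $A[\dd]\simeq\F_D^3$ through
\[
GO_3(\F_D)=\F_D^\times\times SO_3(\F_D).
\]
We call $A$ \emph{spin} if the image lies in the subgroup $\F_D^{\times2}\times\Omega_3(\F_D)$ of index four. Here $\Omega_3(\F_D)\simeq PSL_2(\F_D)$ is the kernel of the spinor norm.

\begin{theorem}\label{thm:seven}
Let $F=\Q(\sqrt{-7})$ and let $\ell>7$ be a prime which splits in $F$. There is an effective constant $C(\ell)$ with the following property. Let $L$ be any $\Z_\ell$-extension of $F$, and let $A$ be a spin threefold of Picard type over $L$ which is not geometrically isogenous to a product of elliptic curves. Then the prime-to-$\ell$ torsion subgroup of $A(L)$ has order at most $C(\ell)$.
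\end{theorem}

This includes the cyclotomic tower, the anticyclotomic tower, and the $\Z_\ell$-extension inside the ray class tower of a prime above $\ell$. It is a consequence of the next theorem. Let $E/H$ be the elliptic curve $A(D)$ of Gross \cite{Gro80}. For $D=7$ it is $X_0(49)$.

\begin{theorem}\label{thm:main}
Let $\ell>D$ be a prime which splits in $F$, let $F_\infty$ be any $\Z_\ell$-extension of $F$, and let $H\subset K\subset HF_\infty$. Let $A/K$ be a spin threefold of Picard type. Suppose that $A(K)$ has a point of order $n$, where $n$ is a power of a prime $p\ne\ell$.
\begin{itemize}
\item[{\rm(1)}] If $n$ is not itself a prime inert in $F$, then $n$ is bounded by an effective constant depending only on $D$ and $\ell$.
\item[{\rm(2)}] Suppose that $n=p$ is inert in $F$, that $E(K)$ is a torsion group, and that $A$ is not geometrically isogenous to a product of elliptic curves. Then
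\[
p\le(1+\ell^{h/2})^3.
\]
\end{itemize}
\end{theorem}

The hypothesis on $E(K)$ holds for every $\ell$ as above when $D=7$. In general it holds for all but finitely many $\ell$ which split completely in $H$ (Lemma \ref{lem:rankzero}).

We follow Mazur's formal immersion strategy \cite{Maz78}. A torsion point of large order forces $A$ to degenerate at $\ell$, and we contradict this using maps from the moduli surface to $E$. These maps come from the theta differentials of Kazhdan \cite{Kaz77}, whose arithmetic is described in \cite{GeRo91,MuRa92,Liu21}. Two difficulties have to be overcome.

First, the ramification at $\ell$ is unbounded, and the twists of $E$ which occur may gain rank in the tower. We do not try to prove that they have rank zero there. Instead we write down integral relations among all the conjugates of the moduli point, with coefficients in a group ring. The relations come from the Coates--Wiles measure \cite{deS87}. We show that there are enough of them by counting poles modulo $\ell$, in the manner of Sinnott \cite{Sin84} and Gillard \cite{Gil85}. This count does not depend on the layer.

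Second, a point of inert prime order $p$ produces no differentials of this kind. However, it forces $E[p]$ to occur in $A[p]$. We use this to construct $(p-1)/2$ differentials which come from $E$ with no twist.

We do not obtain the full torsion conjecture for these threefolds. The spin condition is essential to the method, and we do not bound the $\ell$-primary torsion.

\medskip

Section 2 contains preliminaries on $E$ and on hermitian lattices. Section 3 introduces the theta differentials and computes their expansions. Section 4 proves a local criterion at the boundary. The two theorems are proved in Section 5.

\section{Threefolds of Picard type}

\subsection{The curve of Gross}

We have $\OO^\times=\{\pm1\}$, the prime $2$ splits in $F$, and $h$ is odd and less than $D$. Let $\psi$ be a Hecke character of $F$ of conductor $\dd$ with $\psi((\alpha))=\alpha$ whenever $\alpha$ is a nonzero square modulo $\dd$. The curve $E/H$ has multiplication by $\OO$, Hecke character $\psi\circ\Nm_{H/F}$, and good reduction outside $D$ \cite{Gro80}. We choose it with $E(\C)=\C/\OO$. Let
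\[
\kappa\colon G_H\to\widehat{\OO}^\times
\]
be the action on its torsion points. Then $\kappa\bar\kappa$ is the cyclotomic character, and $\kappa$ modulo $\dd$ takes values in $\F_D^{\times2}$.

For $f\in\{2,3\}$, let $G_f$ be the logarithmic derivative of the $f$-division function of $E$ with respect to an invariant derivation. It is odd and has simple poles on $E[f]$. It is a constant multiple of $E_1(fz)-fE_1(z)$, where $E_1(z)$ is the value at $s=1$ of $\sum_{0\neq\alpha\in z+\OO}\bar\alpha|\alpha|^{-2s}$; see \cite[II.3]{deS87}.

\begin{lemma}\label{lem:CW}
Let $\mm$ be an ideal prime to $f$, and $\varepsilon$ a character of $(\OO/\mm)^\times$. Let $\Phi\colon E[\mm]\setminus\{0\}\to\C$ satisfy $\Phi(cy)=\varepsilon(c)\Phi(y)$. If $\sum_y\Phi(y)G_f(y)\ne0$, then the character $\varepsilon\circ\kappa$ of $G_H$ does not occur in $E(\overline\Q)\otimes_\OO\C$.
\end{lemma}

\begin{proof}
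The character $\varepsilon$ must be odd. There are $h$ Hecke characters $\Psi$ of $F$ with $\Psi((\alpha))=\varepsilon(\alpha)\bar\alpha$. The sum in the statement is a linear combination of partial $L$-values, hence of the numbers $L(\Psi,1)$. Thus one of these is nonzero.

The characters $\Psi$ are conjugate over $F(\mu_\infty)$. Otherwise, by Kummer theory, some ideal $\mathfrak a$ of prime order $r$ in the class group has $\Psi(\mathfrak a)\in F(\mu_\infty)$. If $\mathfrak a^r=(\alpha)$, then $F(\bar\alpha^{1/r})/F$ is abelian. As $r$ is odd and $\mu_r\not\subset F$, the element $\alpha$ is then an $r$-th power, which is false. By \cite{Shi77}, all the $L(\Psi,1)$ are therefore nonzero.

The $L$-function of $\kappa\cdot(\varepsilon\circ\kappa)^{-1}$ is $\prod_\Psi L(\overline\Psi,s)$. We now use the following form of the Coates--Wiles theorem: if $L(\overline\Psi,1)\neq0$, then the CM abelian variety over $F$ attached to $\overline\Psi$ has finitely many $F$-rational points. See \cite{Rub81}, or apply \cite[Corollary 14.3]{Kat04} to the associated newform. The eigenspace in question comes from these abelian varieties by restriction of scalars, so it is zero.
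\end{proof}

\subsection{Lattices and Galois actions}

Let $A$ be a spin threefold of Picard type over a number field $K$ with $H\subset K\subset\C$. Put $\Lambda_A=H_1(A(\C),\Z)$ and $V=\Lambda_A\otimes\Q$. Up to sign, the Riemann form is
\[
\langle v,v'\rangle=\Tr_{F/\Q}\bigl((v,v')/\sqrt{-D}\bigr),
\]
where $(\ ,\ )$ is a hermitian form of signature $(2,1)$ for which $\Lambda_A$ is self-dual. If $\rho_A$ is the action of $G_K$ on the Tate module $\widehat\Lambda_A$, then
\[
\rho=\kappa^{-1}\rho_A\colon G_K\to U(\widehat\Lambda_A).
\]

An \emph{admissible lattice} is an $\OO$-lattice $\Lambda\subset V$, together with a positive rational multiple of the hermitian form, such that $\Lambda\subset\Lambda^\vee$ and $\Lambda^\vee/\Lambda$ is either $0$ or $\OO/p$ for an inert prime $p\ge5$. When such a lattice is under discussion, $(\ ,\ )$ and $\langle\ ,\ \rangle$ denote the rescaled forms. We set
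\[
U^0(\Lambda)=\{g\in U(\widehat\Lambda)\mid g=1\text{ on }\Lambda^\vee/\Lambda,\ \ g\bmod\dd\in\Omega_3(\F_D)\}.
\]
The spin condition says that $\rho(G_K)\subset U^0(\Lambda_A)$. For an ideal $\mathfrak c$, the \emph{twist} $\mathfrak c\Lambda$, with the form divided by $\Nm\mathfrak c$, is admissible and has the same group $U^0$.

\begin{lemma}\label{lem:middle}
Let $p\ge5$ be inert with $\mu_p\not\subset K$. Let $P\in A(K)$ have order $p$, and represent it by $y/p$ with $y\in\Lambda_A$. Then $\Lambda=\Lambda_A+\OO y/p$, with the form multiplied by $p$, is admissible and $\Lambda^\vee/\Lambda\simeq\OO/p$. Moreover, $\rho(G_K)\subset U^0(\Lambda)$.
\end{lemma}

\begin{proof}
The Weil pairing is trivial on $\OO P$, so $p$ divides $(y,y)$ for the original form. Hence $\Lambda$ is integral for the new form, and
\[
\Lambda^\vee/\Lambda=(\OO P)^\perp/\OO P,
\]
where the orthogonal complement is taken in $A[p]$.

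The characters $\det_\OO\rho_A$ form an $F$-rational compatible system of Hodge--Tate characters, so they come from an algebraic Hecke character with values in $F$. Its infinity type is determined by the signature. Hence $\det_\OO\rho_A=\delta\kappa^2\bar\kappa$ with $\delta\colon G_K\to\{\pm1\}$. Modulo $\dd$ we have $\bar\kappa=\kappa$, and so $\delta=\det(\rho\bmod\dd)=1$.

Now $G_K$ acts trivially on $\OO P$, and by $\kappa\bar\kappa$ on $A[p]/(\OO P)^\perp$. It therefore acts by $\kappa$ on the middle piece. Thus $\rho$ is trivial on $\Lambda^\vee/\Lambda$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\Lambda$ be admissible, $Fe\subset V$ an isotropic line, and $\mathfrak b$ a nonzero ideal. After twisting $\Lambda$ by an ideal prime to any given integer and rescaling $e$, we have
\begin{equation}\label{eq:split}
\Lambda=\bar{\mathfrak b}^{-1}e\oplus\Lambda_0\oplus\mathfrak be',
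\end{equation}
where $e'$ is isotropic, $(e,e')=1$, and $\Lambda_0$ is orthogonal to $e$ and $e'$.
\end{lemma}

\begin{proof}
Since $\Lambda^\vee/\Lambda$ is anisotropic, $\Lambda\cap Fe$ pairs with $\Lambda$ onto $\OO$. Choose a complement of $\Lambda\cap e^\perp$ in $\Lambda$. As $\Tr\OO=\Z$, it can be made isotropic by adding a multiple of $e$. Together with $\Lambda\cap Fe$ it spans a unimodular plane, which splits off. Twisting changes its ideal class arbitrarily.
\end{proof}

\section{Theta differentials}

\subsection{Maps to the curve $E$}

Let $\mathbb B$ be the ball of negative lines in $V_\R$. For a neat compact open subgroup $U\subset U(V)(\A_f)$, let $S_U/F$ be the toroidal compactification of the canonical model of
\[
U(V)(\Q)\backslash\mathbb B\times U(V)(\A_f)/U.
\]
The pair $(E,A)$ defines an algebraic point $x=[z_A,1]$ of this tower, and
\begin{equation}\label{eq:moduli}
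\sigma x=[z_A,\rho(\sigma)]\qquad(\sigma\in G_K);
\end{equation}
see \cite[Section 2]{BHKRY} or \cite[Appendix C]{Liu21}. Put
\[
\mathcal H=\varinjlim_U H^0(S_{U,\C},\Omega^1),\qquad
M=\varinjlim_U\Hom_H(\Alb(S_U)_H,E)\otimes\Q.
\]
For any smooth projective complex variety $Y$, pulling back an invariant differential gives an injection
\begin{equation}\label{eq:inj}
\Hom(\Alb Y,E)\otimes_\OO\C\hookrightarrow H^0(Y,\Omega^1).
\end{equation}
We use it to regard $M\otimes_F\C$ as a subspace of $\mathcal H$.

The boundary of $S_U$ is a disjoint union of curves of genus one. Call a boundary point \emph{special} if it lies on the modular curve attached to a rational isotropic hermitian plane in $V$. Two special points on one boundary curve differ by a torsion class. Any two isotropic lines span such a plane, so the Manin--Drinfeld theorem applies to the corresponding modular curve. It follows that any two special points on a connected component differ by torsion in its Albanese variety.

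Choose a special point $c$ on the component of $x$. Then $\phi\mapsto\phi([x]-[c])$ gives a linear map
\[
\ev\colon M\otimes_F\C\to E(\overline\Q)\otimes_\OO\C,
\]
which is independent of $c$. Special points are preserved by Galois and Hecke translations. Hence \eqref{eq:moduli} gives
\begin{equation}\label{eq:ev}
\sigma\,\ev(\eta)=\ev(\rho(\sigma)\eta)\qquad(\sigma\in G_K).
\end{equation}

\subsection{The Weil representation and Fourier--Jacobi expansions}

Fix an admissible lattice $\Lambda$. Let $\omega=\omega_\infty\otimes\omega_f$ be the irreducible representation of the adelic Heisenberg group of $(V,\langle\ ,\ \rangle)$ whose central character is trivial on $\Q$ and equals $e^{\pm2\pi is}$ at infinity. Extend it to the Weil representation of $U(V)(\A)$ using the splitting character $\mu=(\psi/|\psi|)^{\pm1}$.

For a suitable choice of the signs, there is a relative Lie algebra cocycle of type $(1,0)$ with values in $\omega_\infty$ \cite[Chapter VIII]{BoWa00}. Every continuous functional on the smooth vectors of $\omega_\infty$ turns this cocycle into a closed holomorphic one-form on $\mathbb B$. Applying the theta distribution gives the map in the following known result.

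\begin{theorem}[\cite{Kaz77,GeRo91,Liu21}]\label{thm:Liu}
The resulting $U(V)(\A_f)$-equivariant map
\[
\omega_f\to\mathcal H,\qquad\varphi\mapsto\eta_\varphi,
\]
is nonzero, and its image lies in $M\otimes_F\C$.
\end{theorem}

Here is how the second assertion is read from \cite[Proposition 4.13 and Theorem 4.18]{Liu21}. In the notation used there, the image is a sum of representations $\omega(\mu,\epsilon,\chi)$ in which only the central character $\chi$ varies. All of these are pulled back from a single CM abelian variety $A_\mu/F$. For our $\mu$, this variety becomes isogenous to a power of $E$ over $H$.

Fix a decomposition \eqref{eq:split} and put $V_0=\Lambda_0\otimes\Q$. Points of $\mathbb B$ are the lines spanned by
\[
e'+u+\sqrt{-D}\,\tau e,\qquad u\in V_{0,\R}\simeq\C,\quad 2\sqrt D\,\mathrm{Im}\,\tau>(u,u).
\]
Put $q=e^{2\pi i\tau}$. The unipotent radical of the stabilizer of $Fe$ is the Heisenberg group of $V_0$. Its elements $n(b,s)$ are determined by
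\[
n(b,s)e'=e'+b+\bigl(s\sqrt{-D}-(b,b)/2\bigr)e.
\]
Let $m(\alpha)$ act on $e,V_0,e'$ by $\bar\alpha,1,\alpha^{-1}$. It sends $(u,\tau)$ to $(\alpha u,\Nm\alpha\cdot\tau)$.

We use the mixed model $\omega=\mathcal S(\A_F)\otimes\omega_0$, where $\omega_0$ is the Heisenberg representation of $V_0$ (see \cite{GeRo91}). In this model:
\begin{itemize}
\item[--] the Heisenberg elements along $e'$, $e$ and $V_0$ act by translations, by additive characters, and through $\omega_0$, respectively;
\item[--] $(m(a)\Phi)(\alpha)=\mu(a)|a|_{\A_F}^{1/2}\Phi(a\alpha)$;
\item[--] the elements $n(b,s)$ act on the value $\Phi(1)$ through $\omega_0$;
\item[--] the theta distribution is $\sum_{\alpha\in F}\theta_0(\Phi(\alpha))$, where $\theta_0$ is that of $\omega_0$.
\end{itemize}

\begin{proposition}\label{prop:FJ}
The finite part of $\omega_0$ can be identified with the space of theta functions $\vartheta(u)q$ of all levels in such a way that, if $\varphi(\alpha)=\vartheta_\alpha(u)q$, then
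\begin{equation}\label{eq:FJ}
\eta_\varphi|_{\mathbb B}=\vartheta_0'(0)\,du+d\sum_{\alpha\in F^\times}\frac1\alpha\,\vartheta_\alpha(\alpha u)\,q^{\Nm\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
For $\varphi_0$ in the finite part of $\omega_0$ and $\alpha\in\C$, let $\eta(\alpha,\varphi_0)$ be the form attached to the functional $\Phi\mapsto\theta_0(\Phi(\alpha)\otimes\varphi_0)$ on $\omega_\infty$. Then $\eta_\varphi=\sum_{\alpha\in F}\eta(\alpha,\varphi(\alpha))$.

The form $\eta(1,\varphi_0)$ is closed and holomorphic, and $n(0,s)$ multiplies it by $e^{2\pi is}$. Hence it equals $d(\vartheta(u)q)$ for an entire function $\vartheta$. The map $\varphi_0\mapsto\vartheta q$ is a map between irreducible representations of the rational Heisenberg group. So it is zero or bijective.

By the formula for $m(\alpha)$, for $\alpha\neq0$ we have
\[
\eta(\alpha,\varphi_0)=\frac{\lambda(\alpha)}{\alpha}\,d\bigl(\vartheta(\alpha u)q^{\Nm\alpha}\bigr),
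\]
where $\lambda$ is a unitary character of $\C^\times$. The left side is continuous at $\alpha=0$. If the above map were zero, every $\eta_\varphi$ would therefore vanish. So the map is bijective. As $\alpha\to0$, the right side is $\lambda(\alpha)\vartheta'(0)du+o(1)$. Hence $\lambda=1$ and $\eta(0,\varphi_0)=\vartheta'(0)du$.
\end{proof}

\subsection{Lattice vectors}

Let $S(\Lambda)\subset\omega_f$ be the space fixed by the Heisenberg elements $(v,(v,v)/2)$ with $v\in\widehat\Lambda$. In the mixed model,
\begin{equation}\label{eq:S}
S(\Lambda)=\mathbf 1_{\widehat{\mathfrak b}}\otimes H^0(C_0,\mathcal L),\qquad C_0=V_{0,\R}/\Lambda_0.
\end{equation}
Here $\mathcal L$ is the symmetric line bundle whose sections are the functions $\vartheta(u)q$ invariant under
\[
N_1=\{n(b,s)\mid b\in\Lambda_0,\ s\in(b,b)/2+\Z\}.
\]
Its degree is $1$ if $\Lambda$ is self-dual, and $p$ otherwise.

If the degree is $1$, the semicharacter $(-1)^{(b,b)}$ has the form $(-1)^{b_1b_2}$ on $\Lambda_0/2\Lambda_0\simeq\OO/2=\F_2\times\F_2$. Thus the section is even, and its only zero $t_0$ generates the $\OO$-module $C_0[2]$.

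\begin{lemma}\label{lem:fixed}
The group $U^0(\Lambda)$ acts trivially on $S(\Lambda)$.
\end{lemma}

\begin{proof}
The finite Heisenberg group of $\Lambda^\vee/\Lambda$ acts irreducibly on $S(\Lambda)$, and $U^0(\Lambda)$ commutes with this action. Hence $U^0(\Lambda)$ acts by a character $\prod_r\xi_r$. Suppose that $r\ne D$ and that $\Lambda_r$ is self-dual. Then $r$ is odd or split, the lattice vector is the standard unramified vector, and $\xi_r=1$.

Let $r=D$ or $r=p$. Let $\iota\in\mathrm{Aut}(\C)$ act on $\mu_{r^\infty}$ by $a^2$, with $a\in\Z_r^\times$. The conjugate of $\omega_r$ by $\iota$ is isomorphic to its pullback under $(v,s)\mapsto(av,a^2s)$. On the Heisenberg group this is the Stone--von Neumann theorem. It then holds on $SU(V_r)$ too, because that group is perfect. The lattice subgroup is preserved, so $\iota$ fixes the restriction of $\xi_r$ to $U^0(\Lambda)_r\cap SU(V_r)$. This restriction thus takes values in $\Q(\sqrt{\pm r})$, and it is at most quadratic since $r\ge5$. But the group is an extension of $PSL_2(\F_D)$ or $SL_2(\F_p)$ by a pro-$r$ group. So the restriction is trivial.

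Finally, take $a\in1+\dd\OO_D$ if $r=D$, and $a\in\OO_p^\times$ if $r=p$. The elements $m(a)$ lie in $U^0(\Lambda)_r$ and act on $S(\Lambda)$ by $\mu(a)=1$. Their determinants $\bar a/a$ exhaust $\det U^0(\Lambda)_r$. Hence $\xi_r=1$.
\end{proof}

\section{A local criterion at the boundary}\label{sec:local}

From now on we use the notation of Theorem \ref{thm:main}. All the data descend to a finite layer, so we assume that $K$ is a number field. Put $\Delta=\Gal(K/H)$, an $\ell$-group. The extension $K/F$ is unramified outside $\ell$, so $\mu_p\not\subset K$ for odd $p\neq\ell$.

Since $\ell\nmid h$, the extension $F_\infty/F$ is totally ramified at some prime $\fl\mid\ell$. Fix an isomorphism $\C\simeq\C_\ell$ inducing $\fl$, and put $k=\overline\F_\ell$ and $W=W(k)$. The corresponding inertia group of $H$ surjects onto $\Delta$. We fix a lift in it of each $\gamma\in\Delta$, lifting $1$ to $1$.

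\subsection{The boundary chart}

Let $P\in A(K)$ be a torsion point of order prime to $\ell$. Put
\[
\Gamma=\{g\in U(\Lambda_A)\mid g\equiv1\bmod 3,\ \ g\bmod\dd\in\Omega_3(\F_D),\ \ gP=P\}.
\]
This group is neat, has determinant $1$, and has level prime to $\ell$. The toroidal compactification of $\Gamma\backslash\mathbb B$ has a smooth projective model $X$ over $W$ \cite[Theorem 6.4.1.1]{Lan13}. We again write $x$ for the point of $X$ given by $A$ and $P$. Set
\[
c_0=(1+\ell^{h/2})^6.
\]

\begin{lemma}\label{lem:cusp}
Suppose that $\#\OO P>c_0$. Then $x$ specializes to a point $\bar x$ of a boundary curve $C$, attached to an isotropic line $Fe$. At most $c_0$ points of $\OO P$ are represented by vectors in $e^\perp$. The point $x$ is defined over a Galois extension of $W[1/\ell]$ of degree dividing $6\#\Delta$.
\end{lemma}

\begin{proof}
Locally, $A$ becomes semistable over a totally ramified extension. Its residue field has at most $\ell^h$ elements, so the identity component of the special fiber has at most $c_0$ rational points. Reduction is injective on torsion prime to $\ell$. Hence the reduction is not good. In Mumford's uniformization, the torsion points of the identity component are those represented in $e^\perp$. This gives the first two assertions.

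Inertia acts on the toric and abelian parts through $\OO$-linear automorphisms, that is, through $\pm1$. Its action on $A[3]$ is therefore tame, and a generator $g$ satisfies $(g^2-1)^2=0$. Thus $g^6=1$, which gives the last assertion.
\end{proof}

Assume that we are in this situation. Let $\Lambda$ be an admissible lattice which agrees with $\Lambda_A$ at $\ell$, with a decomposition \eqref{eq:split} for this line $Fe$ and with $\mathfrak b$ prime to $\ell$. We impose the following condition.
\begin{itemize}
\item[{\bf(B):}] Every $n(b,s)\in\Gamma$ has $b\in\Lambda_0$, and has $s\in\Z$ if $b=0$.
\end{itemize}

We recall the description of $X$ along $C$; see \cite{Lan13}, and \cite{Lan12} for the comparison with analytic coordinates. For $r$ prime to $\ell$, the quotient $\mathcal T_r$ of $V_{0,\R}\times\C$ by $m(r)N_1m(r)^{-1}$ is a $\mathbb G_m$-torsor over a CM elliptic curve. It has a canonical model over $W$, rigidified at $(u,\tau)=(0,0)$. The maps $m(\alpha)$ for $0\ne\alpha\in\OO$, and the translations by $\ell$-integral $n(b,s)$, extend to the tower of these models. The quotient by the unipotent part of $\Gamma$ is a torsor over $C$ dominated by this tower. The completion of $X$ along $C$ is the completion of the associated line bundle along its zero section. We call a theta function $\vartheta(u)q$ \emph{integral} if it is a regular function on some $\mathcal T_r$ over $W$.

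By (B) there is an \'etale isogeny $C\to C_0$. Write
\[
\widehat\OO_{X,\bar x}=W[[z,s]],
\]
where $z$ is a parameter on $C$ and $s$ is a linear fiber coordinate. By (B) there is an integer $d\geq1$ such that $Q=s^d$ has the same degree of homogeneity as $q$. Thus the terms of \eqref{eq:FJ} are power series in $z$ times $Q^{\Nm\alpha}$.

Let $M_X$ be the $\OO$-module of morphisms $X_\C\to E_\C$ which send the origin of $C$ to $0$. By good reduction and the N\'eron property, they are defined over $W$. We normalize \eqref{eq:inj} using a generator of the invariant differentials of $E_W$.

\begin{lemma}\label{lem:integral}
Let $\varphi\in\omega_f$ be fixed by $\Gamma$. Suppose that $\varphi$ is supported in $\widehat\OO$, that all the $\varphi(\alpha)$ are integral, and that $\vartheta_0'(0)=0$. Then $\eta_\varphi|_X\in M_X\otimes_\OO W$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that the expansion of $\eta_\varphi$ has coefficients in $W$. By \eqref{eq:FJ}, it suffices to show that the differential of $m(\alpha)\colon\mathcal T_r\to\mathcal T_r$ vanishes modulo $\alpha$. It acts by $\Nm\alpha$ on vertical invariant vector fields and by $\alpha$ on the base. Modulo $\alpha$ it is therefore given by a global one-form on the base curve. This form is invariant under $-1$, since $m(\alpha)$ commutes with $m(-1)$. Hence it is zero.

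\textbf{Step 2.} By Theorem \ref{thm:Liu}, $\eta_\varphi|_X\in M_X\otimes_\OO\C_\ell$. The fiber $X_k$ is irreducible, so it remains to prove that
\[
M_X\otimes_\OO k\to H^0(X_k,\Omega^1)
\]
is injective. The isogeny $\fl\otimes_\OO E\to E$ is a $\mu_\ell$-torsor over $W$. If $\phi\notin\fl M_X$, its pullback under $\phi$ is nontrivial, and gives a nonzero class in $\Pic(X)[\ell]$. The logarithm embeds the kernel of $\Pic(X)\to\Pic(X_k)$ in the torsion-free module $H^1(X,\OO_X)$. So the class is nonzero on $X_k$.

The injection $d\log\colon\Pic(X_k)[\ell]\to H^0(X_k,\Omega^1)$ sends this class to $\phi^*\eta_E$, for a fixed nonzero differential $\eta_E$ on $E_k$. Thus $M_X/\fl M_X$ embeds in the space of forms fixed by the Cartier operator. Such forms are independent over $k$ as soon as they are independent over $\F_\ell$.
\end{proof}

\subsection{Relations among conjugates}

The next proposition replaces the formal immersion criterion. It does not depend on the size of $\Delta$.

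\begin{proposition}\label{prop:local}
For $\gamma\in\Delta$, let $\varphi_\gamma$ be as in Lemma \ref{lem:integral}. Let $R_\gamma\in W[1/\ell][[z,Q]]$ be the sum over $\alpha$ in \eqref{eq:FJ} for $\varphi_\gamma$. Suppose that
\[
\sum_{\gamma\in\Delta}\gamma\,\ev(\eta_{\varphi_\gamma})=0.
\]
Let $0\le j<\ell$ and $1\le i<\ell$. If $j>0$, assume that $z$ is centered at a torsion point of $C$. Suppose that all the $R_\gamma$ are divisible by $z^jQ^i$, and that the coefficient of $z^jQ^i$ is a unit for $\gamma=1$ and zero for $\gamma\ne1$. Then $j>0$ and $z(x)=0$.
\end{proposition}

\begin{proof}
Put $J=Q$ if $j=0$, and $J=zQ$ otherwise. In the latter case, $z=0$ is a branch of a modular curve $Y$ in $X$. Let $M'\subset M_X$ consist of the maps which contract $C$, which are invariant under $\tau\mapsto\tau+1$ on $\mathbb B$, and which contract $Y$ if $j>0$. This is a saturated submodule. The forms $\eta_{\varphi_\gamma}$ have the corresponding three properties. By \eqref{eq:inj}, applied to $C$, to a finite cover of $X$ and to $Y$, they lie in $M'\otimes_\OO\C$.

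Fix a parameter on the formal group $\widehat E$. For $\phi\in M'$, its pullback $t_\phi$ lies in $JW[[z,s]]$. Consider the saturated module
\[
\mathcal R=\Bigl\{(\phi_\gamma)\in(M')^\Delta\ \Big|\ \sum_\gamma\phi_\gamma(\gamma x)\text{ is torsion}\Bigr\}.
\]
The sum lies in $\widehat E$ and is defined over a field whose ramification index divides $6\#\Delta$. A nonzero torsion point of $\widehat E$ requires an index divisible by $\ell-1$, and $\ell>7$. So the sum is zero.

By the hypothesis and Lemma \ref{lem:integral}, we can write
\[
(\eta_{\varphi_\gamma})_\gamma=\sum_r a_r(\phi_{r,\gamma})_\gamma,
\qquad a_r\in W,\quad(\phi_{r,\gamma})_\gamma\in\mathcal R.
\]
Let $\lambda$ be the logarithm of $\widehat E$ with the terms of degree at least $\ell$ removed. It has coefficients in $W$ and is additive modulo terms of total degree at least $\ell$. Put $R'_\gamma=\sum_ra_r\lambda(t_{\phi_{r,\gamma}})\in W[[z,s]]$. The absolute values of $z$ and $s$ are the same at all the points $\gamma x$. Therefore
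\[
\Bigl|\sum_\gamma R'_\gamma(\gamma x)\Bigr|\le|J(x)|^\ell.
\]

On the other hand, $R'_\gamma\equiv R_\gamma\pmod{J^\ell}$. Hence $R'_\gamma/(z^jQ^i)$ lies in $W[[z,s]]$. It is a unit for $\gamma=1$, and has constant term zero otherwise. The left side of the inequality is thus $|z(x)|^j|Q(x)|^i$. Since $|z(x)|<1$ and $0<|Q(x)|<1$, the assertion follows.
\end{proof}

\section{Torsion over $\Z_\ell$-extensions}

\subsection{Points of inert prime order}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Let $P\in A(K)$ have inert prime order $p$ with $p^2>c_0$. In particular $p>16$, and Lemma \ref{lem:cusp} applies. Take the lattice of Lemma \ref{lem:middle}, and twist it so that \eqref{eq:split} holds with $\mathfrak b=\OO$. Elements of $\Gamma$ fix $P$ and have determinant $1$, so $\Gamma\subset U^0(\Lambda)$. In particular (B) holds.

Let $\vartheta\in H^0(C_{0,W},\mathcal L)$ be odd, and put $\varphi=\mathbf 1_{\widehat\OO}\otimes\vartheta$. By Lemmas \ref{lem:middle} and \ref{lem:fixed}, the vector $\varphi$ is fixed by $\Gamma$ and by $\rho(G_K)$. Hence \eqref{eq:ev} gives
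\[
\ev(\eta_\varphi)\in E(K)\otimes_\OO\C=0.
\]
We apply Proposition \ref{prop:local} with $\varphi_1=\varphi$ and $\varphi_\gamma=0$ for $\gamma\neq1$. Here
\[
R_1=2\vartheta(u)q+\sum_{\alpha\in\OO,\ \Nm\alpha>1}\alpha^{-1}\vartheta(\alpha u)q^{\Nm\alpha}.
\]
The bundle $\mathcal L$ has degree $p$. So an odd section can be prescribed on any symmetric relative divisor of degree at most $16$. Let $\bar u\in C_0(k)$ be the image of $\bar x$.

If $2\bar u\ne0$, choose $\vartheta$ with $\vartheta'(0)=0$ and $\vartheta(\bar u)\ne0$. This contradicts the proposition with $(j,i)=(0,1)$.

Otherwise $\bar u$ is the reduction of a point $t\in C_0[2]$. Take an odd parameter $z$ at $t$ and a local generator of $\mathcal L$ which is even or odd. For one $j\in\{2,3\}$, the product of $z^j$ and this generator is odd. Choose $\vartheta$ equal to this product modulo $z^4$, and vanishing to order at least $4$ at the other points of $C_0[2]$. Then $\vartheta'(0)=0$. Since $\alpha t\in C_0[2]$, every $\vartheta(\alpha u)$ is divisible by $z^j$. The proposition, with $i=1$, gives $z(x)=0$.

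Thus $x$ lies on the modular curve attached to a rational isotropic hermitian plane. The orthogonal complement of this plane gives an elliptic factor of $A$, and the plane itself gives the square of an elliptic curve. This contradicts the assumption on $A$.
\end{proof}

\subsection{Other prime powers}

Let $\pp\mid p$ be a prime of $F$. We consider a point $P\in A(K)$ of one of the following kinds, and attach to it an ideal $\nn$ and a vector $v\in V\otimes_FF_\pp$.
\begin{itemize}
\item[(a)] $p$ is split and $P$ has annihilator $\nn=\pp^r$. We let $v$ represent $P$.
\item[(b)] $p$ is not split and $P$ has annihilator $(p^{2r})$. We put $\nn=(p^r)$, and let $v$ be $p^r$ times a representative of $P$.
\end{itemize}
In both cases $v$ represents a point of $\OO P$ with annihilator $\nn$.

\begin{proposition}\label{prop:powers}
The norm $\Nm\nn$ is bounded effectively in terms of $D$ and $\ell$.
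\end{proposition}

We may assume that $\Nm\nn>c_0$, so that Lemma \ref{lem:cusp} applies. Let $\mathfrak b$ be the annihilator of $v$ modulo $\Lambda_A+e^\perp$. By that lemma,
\begin{equation}\label{eq:index}
\#(\mathfrak b/\nn)\le c_0.
\end{equation}
It suffices to bound $\Nm\mathfrak b$. Put $B=\max\{4,(D+1)/4\}$, so that $B<\ell$. We may assume that $\Nm\mathfrak b>4B$.

Let $\Lambda$ be a twist of $\Lambda_A$, by an ideal prime to $p\ell$, satisfying \eqref{eq:split} for this $\mathfrak b$. After multiplying $P$ and $v$ by a unit at $\pp$, we may assume that the $e'$-coordinate of $v$ is $1$. Let $\vartheta$ generate $H^0(C_{0,W},\mathcal L)$. For $a\in\OO_\pp^\times$, put
\[
\varphi_a=\omega(av,0)\,(\mathbf 1_{\widehat{\mathfrak b}}\otimes\vartheta).
\]

\begin{lemma}\label{lem:phia}
The vector $\varphi_a$ depends only on $a$ modulo $\nn$ and is fixed by $\Gamma$. Moreover,
\[
\rho(\sigma)\varphi_a=\varphi_{a/\kappa(\sigma)}\quad(\sigma\in G_K),\qquad\eta_{\varphi_{-a}}=-\eta_{\varphi_a}.
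\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:fixed}, an element $g\in U^0(\Lambda)$ acts on $\varphi_a$ by replacing $av$ with $gav$. Adding $y\in\Lambda\otimes_\OO\OO_\pp$ to $av$ has no effect, provided that $\langle av,y\rangle\in2\Z_p$. In case (a) this always holds, because $V\otimes_FF_\pp$ is totally isotropic. In case (b), $p$ is odd. The condition then holds for $y\in p^r\Lambda_p$. It also holds for $y\in\nn v$, because the Weil pairing is trivial on $\OO P$. Now $\Gamma$ and $\rho_A(G_K)$ fix $P$, so they move $v$ by such vectors $y$. This proves all but the last assertion.

The parity operator $\vartheta_\alpha(u)\mapsto\vartheta_{-\alpha}(-u)$ fixes $\mathbf 1_{\widehat{\mathfrak b}}\otimes\vartheta$, since $\vartheta$ is even. So it sends $\varphi_a$ to $\varphi_{-a}$. It changes the sign of \eqref{eq:FJ}.
\end{proof}

We describe $\varphi_a$ in the mixed model, absorbing a sign into $v$ if necessary. The value $\varphi_a(\alpha)$ is zero unless $\alpha\in\OO$ and $\alpha\equiv a\pmod{\mathfrak b}$. In that case it is a translate of $\vartheta q$ by an $\ell$-integral Heisenberg element, so it is integral. Its divisor on $C_0$ is the point $t_0-at_1$, where $t_1\in C_0[\nn]$ is independent of $a$ and $\alpha$. In particular, Lemma \ref{lem:integral} applies to $\varphi_a$. Condition (B) holds because the unipotent part of $\Gamma$ fixes $\varphi_1(1)$.

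Put $Z(a)=\ev(\eta_{\varphi_a})$. By \eqref{eq:ev} and Lemma \ref{lem:phia}, it lies in $E(K(E[\nn]))\otimes_\OO\C$. The extension $K(E[\nn])/H$ is abelian, and its inertia group at our place is $\Delta$. Define
\[
\mathcal W=\Bigl\{w\colon(\OO/\nn)^\times\to W[\Delta]\ \Big|\ w\text{ is odd},\ \ \sum_aw(a)Z(a)=0\Bigr\},
\]
where $W$ acts through the scalars $\C$. This is a $W[\Delta]$-module.

Let $\mathcal A$ be a set of representatives, modulo sign, for the $\alpha\in\OO$ prime to $\pp$ with $\Nm\alpha\le B$. The elements $\pm\alpha$ are distinct modulo $\mathfrak b$. Let $\Sigma\subset(\OO/\nn)^\times$ be the set of classes congruent modulo $\mathfrak b$ to an element of $\mathcal A$. The next lemma is the reason the bound is uniform in the tower.

\begin{lemma}\label{lem:relations}
There is an effective constant $c_1=c_1(D,\ell)$ such that, if $\Nm\mathfrak b>c_1$, the restriction map $\mathcal W\to W[\Delta]^\Sigma$ is surjective.
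\end{lemma}

\begin{proof}
\textbf{Step 1.} We construct elements of $\mathcal W$. Choose $f\in\{2,3\}$ different from $p$. Fix an isomorphism $\widehat E\simeq\widehat{\mathbb G}_m$ over $W$, with coordinate $T$. Let $\partial$ be the invariant derivation $(1+T)d/dT$, and let $G=G_f$ be formed with $\partial$.

Choose $m\ge1$ with $K\subset H(E[\ell^m])$. Through $\kappa$, the group $\Delta$ is a quotient of
\[
(\OO/\ell^m)^\times=(\OO/\fl^m)^\times\times(\OO/\bar\fl^m)^\times.
\]
Write $[i,i']\in\Delta$ for the image of $(i,i')$. Fix generators $y_0$ of $E[\fl^m]$ and $y_0'$ of $E[\bar\fl^m]$, and put $\zeta=1+T(y_0)$.

Let $y\in E(W)$ reduce to a point outside $E[f]$. The expansion of $G$ at $y$ lies in $W[[T]]$. Modulo $(1+T)^{\ell^m}-1$, write it as $\sum_{i\bmod\ell^m}g_i(y)(1+T)^i$. Then $g_i(y)\in W$, and
\begin{equation}\label{eq:measure}
g_i(y)=\ell^{-m}\sum_{j\bmod\ell^m}\zeta^{-ij}G(y+jy_0),\qquad
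\sum_{\ell\nmid i}g_i(y)\equiv\partial^{\ell-1}G(y)\pmod\ell.
\end{equation}
For $b\in E[\nn]$, put
\[
w_b(a)=\sum_{(i,i')\in(\OO/\ell^m)^\times}g_{1/i}(a^{-1}b+i'y_0')\,[i,i'].
\]
This function is odd, since $G$ is odd and $[-1,-1]=1$.

Let $\chi$ and $\nu$ be characters of $(\OO/\nn)^\times$ and $\Delta$. Regard $\varepsilon=\chi\nu$ as a character modulo $\nn\ell^m$. By Lemma \ref{lem:phia}, $G_H$ acts through $\varepsilon\circ\kappa$ on
\[
Z_{\chi,\nu}=\sum_{a,\gamma}\chi(a)\nu(\gamma)^{-1}\gamma Z(a).
\]
By Fourier inversion, $\sum_aw_b(a)Z(a)$ is a constant multiple of
\[
\sum_{\chi,\nu}\Bigl(\sum_a\chi(a)^{-1}\nu(w_b(a))\Bigr)Z_{\chi,\nu}.
\]
By \eqref{eq:measure}, the inner sum has the form $\sum_y\Phi(y)G(y)$, where $y$ runs over $E[\nn\ell^m]\setminus\{0\}$ and $\Phi(cy)=\varepsilon(c)\Phi(y)$. If it is nonzero, then $Z_{\chi,\nu}=0$ by Lemma \ref{lem:CW}. Hence $w_b\in\mathcal W$.

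\textbf{Step 2.} We reduce modulo the maximal ideal of the local ring $W[\Delta]$. By \eqref{eq:measure}, the image of $w_b(a)$ in $k$ is $G^*(a^{-1}b)$, where
\[
G^*(y)=\sum_{i'\in(\OO/\bar\fl^m)^\times}\partial^{\ell-1}G(y+i'y_0').
\]
This function descends to $E'=E_k/E_k[\bar\fl^{m-1}]$. There its poles lie in $E'[f\bar\fl]$ and have order at most $\ell$. The summands have disjoint sets of poles, and $\partial^{\ell-1}$ turns a simple pole into a pole of exact order $\ell$. So every generator of $E'[f\bar\fl]$ is a pole of $G^*$. The degree of $G^*$ on $E'$ is at most $9\ell^2$, independently of $m$.

\textbf{Step 3.} By Nakayama's lemma, it suffices to show that the vectors $(G^*(a^{-1}b))_{a\in\Sigma}$ span $k^\Sigma$. Let $b_0$ generate $E[\nn]$, and put $\beta_0=\prod_{\alpha\in\mathcal A}\alpha$. We take $b=\beta_0y$ with $y\in b_0+E[\mathfrak b]$. Each $a\in\Sigma$ is uniquely of the form $\alpha/(1+c)$, with $\alpha\in\mathcal A$ and $c\in\mathfrak b/\nn$. Then
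\[
a^{-1}b=\beta(y+t),\qquad\beta=\beta_0/\alpha,\quad t=cb_0.
\]

The functions $y\mapsto G^*(\beta(y+t))$ on $E'$ are linearly independent. Indeed, in a nontrivial combination choose a term $(\beta,t)$ with $\Nm\beta$ maximal. Choose $y$ so that $y+t$ generates $E'[\beta f\bar\fl]$; note that $\beta$ is prime to $\pp\ell$. Then $y$ is a pole of this term. If it is a pole of a term $(\beta',t')$, comparison of $\pp$-primary components gives $t'=t$. It follows that $\beta\mid\beta'$, and so $\beta'=\beta$.

By \eqref{eq:index}, a nontrivial combination is thus a nonzero function of degree at most
\[
c_1=9\ell^2\cdot c_0\cdot\#\mathcal A\cdot\Nm\beta_0.
\]
If $\Nm\mathfrak b>c_1$, it cannot vanish on all of $b_0+E[\mathfrak b]$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:powers}]
Suppose that $\Nm\mathfrak b>\max\{4B,c_1\}$. If $p\neq2$, put $\alpha_2=2$. If $p=2$, let $\alpha_2$ be whichever of $(1\pm\sqrt{-D})/2$ is prime to $\pp$. We may assume that $1,\alpha_2\in\mathcal A$. The norm of $\alpha_2$ is even and $t_0$ generates $C_0[2]$, so $\alpha_2t_0\ne t_0$ in $C_0(k)$. Let $\bar u\in C_0(k)$ be the image of $\bar x$. For at least one $\alpha\in\{1,\alpha_2\}$, we then have
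\[
\alpha(\bar u+t_1)\ne t_0.
\]
For this $\alpha$, the function $m(\alpha)^*\varphi_\alpha(\alpha)$ is $Q^{\Nm\alpha}$ times a unit of $W[[z]]$.

By Lemma \ref{lem:relations}, there is $w\in\mathcal W$ with $w(\alpha)=1$ which vanishes on the rest of $\Sigma$. Write $w(a)=\sum_\gamma w_\gamma(a)\gamma$, and apply Proposition \ref{prop:local} to the vectors $\sum_aw_\gamma(a)\varphi_a$. They satisfy the required relation because $w\in\mathcal W$. By \eqref{eq:FJ}, we have
\[
R_1\equiv2\alpha^{-1}m(\alpha)^*\varphi_\alpha(\alpha),\qquad R_\gamma\equiv0\quad(\gamma\ne1)\pmod{Q^{B+1}}.
\]
This contradicts the proposition with $(j,i)=(0,\Nm\alpha)$. Hence $\Nm\nn\le c_0\max\{4B,c_1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Let $c_2$ be the bound in Proposition \ref{prop:powers}, and write $n=p^t$. If $p$ splits, one primary component of the point is of kind (a) with $r=t$, so $n\le c_2$. If $p$ is inert and $t\ge2$, a multiple of the point is of kind (b) with $r=\lfloor t/2\rfloor$, so $n\le c_2^{3/2}$. If $p=D$, an $\OO$-multiple is of kind (b) with $r=\lfloor(t-1)/2\rfloor$, so $n\le D^2c_2$.
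\end{proof}

\subsection{The rank of $E$ in the tower}

\begin{lemma}\label{lem:rankzero}
The group $E(HF_\infty)$ is torsion for all but finitely many $\ell$ which split completely in $H$. If $D=7$, this holds for every split $\ell>7$.
\end{lemma}

\begin{proof}
For each of the $h$ choices of $\psi$, consider the two-variable $\ell$-adic $L$-function on the Galois group of the $\Z_\ell^2$-extension of $F$ \cite[Theorem II.4.14]{deS87}. It is an integral power series. Its value at a character $\nu$ of finite order is a multiple of $L(\bar\psi\nu,1)$. Up to a unit, its constant term is
\[
\bigl(1-\psi(\bar\fl)^{-1}\bigr)^2L(\bar\psi,1)/\Omega,
\]
where $\Omega$ is a period of $E$.

Since $(\OO/2)^\times$ is trivial, $E[2]\subset E(H)$. Hence $\#E(\F_\ell)$ is divisible by $4$. It is less than $4\ell$, so it is prime to $\ell$, and the first factor is a unit. The second factor is a nonzero algebraic number by \cite{MoRo82}, and it equals $1/2$ for $D=7$. For the primes in the statement, the power series is therefore a unit. All the values $L(\bar\psi\nu,1)$ are then nonzero. The theorem quoted in the proof of Lemma \ref{lem:CW} shows that $E$ has rank zero over every layer.
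\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seven}]
Here $H=F$. By Theorem \ref{thm:main} and Lemma \ref{lem:rankzero}, the prime powers prime to $\ell$ which occur as orders of points of $A(L)$ are bounded effectively in terms of $\ell$. This bounds the exponent of the prime-to-$\ell$ torsion. Its order is at most the sixth power of its exponent.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:main} (2) does not use that $K/F$ is abelian. It applies to any pro-$\ell$ Galois extension $K/H$ such that $E(K)$ is torsion and some place above $\ell$ has a finite residue field, with $\ell^h$ replaced by the order of that field. In that case one applies Proposition \ref{prop:local} to the point $x$ alone.
\end{remark}

\end{document}
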